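# How much to explore when the rewards keep changing? An adequacy index for model selection in adversarial contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a contextual bandit, the proper amount of exploration depends on the dimension of the reward model. Foster, Krishnamurthy and Luo asked whether the regret attainable with known dimension is also attainable without it. We answer this question, up to logarithmic factors, for nested linear models with a bounded number $K$ of actions, i.i.d. contexts and adversarial rewards. Suppose that the reward functions are fixed before play, vary arbitrarily over the $T$ rounds, and belong to a model of unknown dimension $d$. We give a procedure with regret $O(\sqrt{KdT}\log^{3/2}(KT))$, under no assumption on the unknown context distribution. It is steered by an index that compares a working model with larger ones, following the idea of the parametricness index of Liu and Yang. When no model is correct, the procedure attains the best trade-off between dimension and approximation error. In contrast, if the reward functions may react to past observations, no procedure has regret $\tilde O(T^{1-\alpha}d^{\alpha})$ for any $\alpha\in(0,1/2]$, even with two actions.

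## 1. Introduction

A learner who trusts a small reward model explores little, and may never see the evidence against that model. A learner who guards against a large model pays for the exploration even when the small model is right. With $T$ rounds and a known linear model of dimension $d$, the optimal regret is of order $\sqrt{dT}$, apart from logarithms and the number of actions [5, 21]. The model selection problem [8, 9] is to reach this rate without knowing $d$. Its weak form asks for $T^{1-\alpha}d^\alpha$ with some $\alpha\in(0,1/2]$.

We study the problem when an adversary chooses a new reward function for every round. Our findings are as follows.

1. If the reward functions are chosen before play, the rate $\sqrt{KdT}$ is attainable for all $d$ at once, up to logarithms.
2. This requires no knowledge of the context distribution, no eigenvalue or moment condition on the features, and no limit on how the rewards vary.
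3. The same procedure adapts when all the models are wrong, for example to unknown smoothness.
4. If the adversary can react to past observations, even the weak form of the problem has no solution.

### 1.1. Model selection under bandit feedback

The question was posed in [9] for both adversarial and stochastic rewards. Marinov and Zimmert [18] gave a negative answer for general finite policy classes. Zhu and Nowak [24] gave one for linear bandits in which the number of actions grows with the dimension. Neither result covers linear models with few actions.

Earlier positive results for that case assume a single reward function for all rounds. Foster, Krishnamurthy and Luo [8] obtained $\tilde O(T^{2/3}d^{1/3})$ and $\tilde O(T^{3/4}+\sqrt{dT})$ under an eigenvalue condition. For two models, the optimal rate was reached in [4] under a stronger condition, and the weak form was reached in [19] without one. Misspecification tests for general classes are used in [15].

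Linear contextual bandits with i.i.d. contexts and adversarial rewards were studied for a given model by Neu and Olkhovskaya [21], and without access to the context distribution in [16]. For unknown $d$, master algorithms [2, 18] lead to bounds of order $d\sqrt T$, which are empty once $d\ge\sqrt T$. We know of no earlier solution of even the weak problem for adversarial rewards.

### 1.2. From a regression diagnostic to a rule for exploration

Liu and Yang [17] faced a similar conflict between AIC and BIC, which no fixed penalty resolves. They compare the fits of nested models through a ratio. The ratio indicates whether a model can be treated as true at the current sample size, and it decides which procedure to use. In their analysis, a sub-model is exposed once its total squared bias somewhat exceeds the square root of the number of residual directions.

We use such a ratio to decide how much to explore. Testing a small model and then advancing to a larger one is also the scheme of [8], with quadratic statistics related to [6, 14]. Changing rewards bring two new difficulties. No regression function is common to the observations. Also, an action that was rarely tried, for good reason, may turn out to be the best in total. Section 4 explains how we handle these.

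Section 2 states the problem. Section 3 gives the procedure and the theorems, Section 4 interprets the index, and Section 5 concludes. All proofs are in the Appendix.

## 2. Setup of the bandit problem

Let $K,T\ge2$. In round $t=1,\dots,T$, the learner sees a context $X_t$ and chooses $a_t\in\{1,\dots,K\}$, using independent randomization. It then observes the coordinate $Y_t(a_t)$ of a reward vector $Y_t\in[0,1]^K$.

*Conditions*:

- (C1) $X_t$ is independent of the past and has an unknown law $\nu$.
- (C2) The conditional law of $Y_t$ given $X_t$ and the past depends only on $t$ and $X_t$.

Write $f_t(x,a)=E[Y_t(a)\mid X_t=x]$. Under (C2), $f_1,\dots,f_T$ is an arbitrary sequence fixed before play. The regret is
$$
R_T=\sup_\pi E\sum_{t=1}^T\{f_t(X_t,\pi(X_t))-f_t(X_t,a_t)\},
$$
where $\pi$ ranges over all measurable maps from contexts to actions.

The candidate models are known linear spaces $V_1\subset V_2\subset\cdots$ of measurable functions of $(x,a)$, with $\dim V_d\le d$. Any nested list takes this form if $V_d$ denotes its largest member of dimension at most $d$, or $\{0\}$ when there is none.

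### Notation and definitions

Let $\mathcal F_d=\{h\in V_d:\sup|h|\le1\}$. This set is compact, convex and symmetric. The approximation error $\varepsilon_d$ is defined by
$$
\varepsilon_d^2=\frac1T\sum_{t=1}^T\min_{h\in\mathcal F_d}E\max_a\{f_t(X,a)-h(X,a)\}^2,\qquad X\sim\nu .
$$

For a randomized policy $p(a\mid x)$, put $\langle p,h\rangle=E\sum_ap(a\mid X)h(X,a)$. Deterministic policies are treated as point masses.

Given $\gamma>0$ and a bounded function $g$, define
$$
p_g(a\mid x)=\frac1{\lambda(x)-\gamma g(x,a)},
$$
where $\lambda(x)>\gamma\max_ag(x,a)$ makes the probabilities sum to one. This is the log-barrier form [7] of inverse gap weighting [1, 10].

Let $L$ be the smallest odd integer that is at least $100\log(KT)$. The letter $C$ denotes absolute constants, which may change from line to line.

## 3. Main theorems

### 3.1. The procedure

Divide time into $N=\lfloor T/(L+1)\rfloor$ blocks of $L+1$ rounds. Play arbitrarily in the leftover rounds, and throughout if $N<\max(K,L)$.

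The *levels* are the numbers $D=1,2,4,\dots$ not exceeding $N/K$. At level $D$ set
$$
\gamma=\sqrt{KN/D},\qquad \eta=\sqrt{DL/(KN)},\qquad \rho_D=\sqrt{KND}.
$$
Take a net $\mathcal N\subset\mathcal F_D$ of radius $1/(KT)$ in the supremum norm. By the usual volume bound, we may assume $|\mathcal N|\le(3KT)^D$. Let $\Pi$ consist of the policies $x\mapsto\arg\max_au(x,a)$ for $u\in\mathcal N$, with ties going to the smallest action.

The procedure runs in stages, starting at level 1. Each stage discards earlier data and numbers its blocks $b=1,2,\dots$. Block $b$ is played as follows.

1. Give $\pi\in\Pi$ a weight proportional to $\exp\{-\eta\sum_{b'<b}\hat y_{b'}(\pi(X_{b'0}))\}$, with $\hat y_{b'}$ and $X_{b'0}$ as defined below. Let $q_b$ be the resulting mixture policy.

2. Put $g_1=0$. For $b\ge2$, choose $g_b\in\mathcal F_D$ such that
$$
\langle q_b-p_{g_b},h\rangle_b\le K/\gamma\quad\text{for all }h\in\mathcal F_D. \tag{3.1}
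$$
Here $\langle\cdot,\cdot\rangle_b$ uses the empirical law of $X_{10},\dots,X_{b-1,0}$ in place of $\nu$. Lemma 1 shows that $g_b$ exists. We call $p_b=p_{g_b}$ the *companion* of $q_b$.

3. Assign the roles $0,1,\dots,L$ to the rounds of the block by a uniform random permutation. Play $q_b$ in role 0 and $p_b$ in the other roles. Let $\tau(b,j)$ be the round with role $j$, and let $X_{bj},a_{bj},Y_{bj}$ be its context, action and observed reward.

4. Define the modified loss and its observable estimate by
$$
y_b(a)=\frac{3-Y_{\tau(b,0)}(a)+2g_b(X_{b0},a)}5\in[0,1],\qquad
\hat y_b(a)=\frac{1\{a_{b0}=a\}\,y_b(a)}{q_b(a\mid X_{b0})+\eta}.
$$

Steps 1 and 4 are Neu's Exp4-IX algorithm [20], applied to the modified losses.

### 3.2. The adequacy index

Suppose $n\ge2$ blocks of the stage are complete. For a level $D'\ge D$, put
$$
\kappa=\sqrt{D'/D},\qquad v(x,a)=\frac1n\sum_{b=1}^n\frac1{p_b(a\mid x)},\qquad w=\frac1{v+K\kappa}.
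$$

Fix a role $j\ge1$. For a function $h$, define vectors $[h]$ and $Z$ in $\mathbb R^{nK}$ by
$$
[h]_{b,a}=\sqrt{w(X_{bj},a)}\,h(X_{bj},a),\qquad
Z_{b,a}=\sqrt{w(X_{bj},a)}\,\frac{1\{a_{bj}=a\}Y_{bj}}{p_b(a\mid X_{bj})}.
$$
Let $P$ be the orthogonal projection onto $\{[h]:h\in V_{D'}\}$. Let $B$ be its block diagonal part, formed by $n$ blocks of size $K\times K$. Set
$$
U(h)=(Z-[h])^\top(P-B)(Z-[h]),\qquad U_{D',j}=\min_{h\in\mathcal F_D}U(h).
$$
Without $B$, $U(h)$ would be the drop in the weighted residual sum of squares when $h$ is replaced by the least squares fit from $V_{D'}$. Subtracting $B$ removes the main contribution of the noise.

With $W_n=\sum_{b\le n}(Y_{b0}-Y_{b1})$, the *adequacy index* is
$$
I_n=\max\left\{\max_{D'\ge D}\frac{\operatorname{median}_{1\le j\le L}U_{D',j}}{\sqrt{DD'}},\ \frac{W_n}{\rho_D\sqrt L}\right\}.
$$
If $I_n$ exceeds a cutoff $c$ and $2D$ is a level, the stage ends and a new one begins at level $2D$.

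### 3.3. Rewards fixed before play

**Theorem 1.** *There are absolute constants $c$ and $C$ such that, under (C1) and (C2), the procedure satisfies*
$$
R_T\le CL\inf_{d\ge1}\left\{\sqrt{KdTL}+\sqrt K\,T\varepsilon_d\right\}.
$$

**Corollary 1** (parametric scenario). *If all $f_t$ belong to $V_d$ for an unknown $d$, then $R_T\le C\sqrt{KdT}\log^{3/2}(KT)$.*

For the next result, let the contexts lie in $[0,1]^r$. Let $V_d$ consist of the functions whose $K$ components are polynomials of degree less than $k$ in each variable, where $k$ is the largest integer with $Kk^r\le d$.

**Corollary 2** (nonparametric scenario). *If every $f_t(\cdot,a)$ has Hölder norm of order $\beta$ at most $M$, for unknown $\beta>0$ and $M$, then*
$$
R_T\le C(K,r,\beta,M)\,T^{(\beta+r)/(2\beta+r)}\log^{3/2}T .
$$

*Remarks*: (1) The order $\sqrt{dT}$ cannot be improved, even when $d$ is known and the reward function is constant in time [5]. For bounded $K$, changing rewards and unknown dimension together therefore cost only logarithmic factors.

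(2) The exponent in Corollary 2 is the minimax exponent for a constant reward function of known smoothness, without a margin condition [13, 22]. The impossibility of adaptation in [11] concerns the faster rates available under a margin condition.

### 3.4. Rewards that react to the past

We now keep (C1), but allow $f_t$ to depend on earlier contexts, actions and observed rewards. Take $K=2$, Bernoulli rewards, and $\nu$ uniform on $\{1,\dots,m\}$ with $m\ge2$. Let $V_2$ consist of the functions of $a$ alone. Let $V_{m+1}$ consist of the functions for which $h(x,1)$ does not depend on $x$.

**Theorem 2.** *Suppose a procedure has regret at most $R>0$ whenever $f_1=\dots=f_T\in V_2$. Then there is a reactive choice of $f_1,\dots,f_T\in V_{m+1}$ for which*
$$
R_T\ge\min\left\{\frac T{32},\ \frac{mT}{320R}\right\}.
$$

*Remarks*: (1) A guarantee $\tilde O(T^{1-\alpha}d^\alpha)$ would allow $R=\tilde O(T^{1-\alpha})$. For $m=\lceil T^{1-\alpha/2}\rceil$ and large $T$, the guarantee is $o(T)$, while Theorem 2 forces regret $T/32$. Thus (C2) cannot be dropped, even when $\nu$ is known.

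(2) A related lower bound for reactive adversaries, concerning an unknown number of switches, is given in [18].

## 4. The index as a certificate for the working model

This section is informal and is not used in the proofs.

The best fixed policy depends only on the average of the reward functions. Because the contexts are i.i.d., their order is uniformly random given their values. Each observed context has therefore been paired with a randomly chosen reward function. This makes $Z$ an unbiased response vector for the *average* reward function, so nested fits can be compared as in ordinary regression.

A small index bounds the weighted distance from this average to the working model. It says little about an action for which $v$ is large, that is, one that was often given a small probability. The modified losses make up for this. They amount to a bonus $2/(\gamma p_b)$, so the learner outperforms each policy by a margin that grows with its neglect of that policy. Such bonuses go back to [3], and related negative regret terms appear in [2, 7, 18].

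That margin is guaranteed only for policies in $\Pi$, whereas the best policy may be far more complicated. The companion closes this gap. Its reciprocal probabilities belong to $V_D$, up to a function of $x$ alone. Hence the maximizer of "fitted reward plus bonus" over *all* policies is again a policy of the working model. The statistic $W_n$ checks that playing the companion is not costly.

As in [17], a small index does not mean that the working model is true. It means that little has been lost so far by treating it as true.

## 5. Conclusions

For nested linear models with i.i.d. contexts and few actions, the possibility of model selection depends on what the adversary can see. Against any reward sequence fixed in advance, an unknown dimension costs only logarithmic factors. Against a reactive adversary, even the weak guarantee fails.

Our results have some limitations. The procedure takes time exponential in the working dimension. We do not claim that the logarithms or the power of $K$ are optimal. Finally, under misspecification we pay for approximation error, and we do not bound the regret to a misspecified policy class without that term.

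## Appendix

We use the Azuma–Hoeffding inequality in the following form.

*Fact.* A sum of $n$ martingale differences bounded by $M$ exceeds $M\sqrt{2nu}$ in absolute value with probability at most $2e^{-u}$.

At level $D$ we apply it with $u=DL$ to families of at most $|\mathcal N|^3T^2\le e^{DL/2}$ sums. Each such use fails with probability at most $2e^{-L/2}$.

When analyzing a stage, we condition on the history before it and let it continue to the last block, ignoring the index. This continuation agrees with the actual procedure until the stage ends.

Let $\bar f_b$ be the average of $f_t$ over block $b$, and put
$$
s_b(x,a)=\frac2{\gamma p_b(a\mid x)}=\frac{2\lambda_b(x)}\gamma-2g_b(x,a).
$$
Some action has probability at least $1/K$, and $\gamma\ge K$. Hence $1/p_b\le K+2\gamma$ and $0<s_b\le6$.

**Lemma 1.** *A function $g_b$ satisfying (3.1) exists. Moreover, for all $x$,*
$$
\sum_a|p_g(a\mid x)-p_{g'}(a\mid x)|\le2\gamma\|g-g'\|_\infty .
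$$

*Proof.* Let $H_x(g)$ be the maximum of $\sum_ap(a)g(x,a)+\gamma^{-1}\sum_a\log p(a)$ over probability vectors $p$. The unique maximizer is $p_g(\cdot\mid x)$, which is therefore the gradient of $H_x$.

Let $g$ maximize
$$
\langle q_b,g\rangle_b-\frac1{b-1}\sum_{b'<b}H_{X_{b'0}}(g)
$$
over $\mathcal F_D$. The first-order condition gives $\langle q_b-p_g,h\rangle_b\le\langle q_b-p_g,g\rangle_b$ for all $h\in\mathcal F_D$. At each $x$,
$$
\gamma\sum_a(q_b-p_g)g=K-\sum_aq_b/p_g\le K .
$$
This proves (3.1).

Monotonicity of the normalizing equation gives $|\lambda-\lambda'|\le\gamma\|g-g'\|_\infty$. Thus $|1/p_g-1/p_{g'}|\le2\gamma\|g-g'\|_\infty$. Multiply by $p_gp_{g'}$ and sum over $a$. ∎

**Lemma 2.** *At level $D$, with probability at least $1-Ce^{-L/2}$, for all $n$ and all $\pi\in\Pi$,*
$$
\sum_{b\le n}\sup_{h\in\mathcal F_D}|\langle q_b-p_b,h\rangle|\le C\rho_D\sqrt L, \tag{A.1}
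$$
$$
\sum_{b\le n}\{\langle\pi,\bar f_b+s_b\rangle-\langle q_b,\bar f_b\rangle\}\le C\rho_D\sqrt L. \tag{A.2}
$$

*Proof.* The contexts in role 0 are i.i.d. By the Fact,
$$
|\langle\pi-p_g,h\rangle_b-\langle\pi-p_g,h\rangle|\le C\sqrt{DL/b}
$$
for all $b\ge2$, $\pi\in\Pi$ and $g,h\in\mathcal N$. This extends to $g,h\in\mathcal F_D$ by Lemma 1, since $\gamma/(KT)\le T^{-1/2}$. It extends to mixtures of policies by linearity.

By (3.1) and the symmetry of $\mathcal F_D$, the $b$th term of (A.1) is at most $K/\gamma+C\sqrt{DL/b}$. The same bound is trivial for $b=1$. Summing and using $NK/\gamma=\rho_D$ gives (A.1).

For (A.2) we first repeat the argument of [20]. Write $q=q_b(\cdot\mid X_{b0})$ and $S_b=\sum_a\hat y_b(a)$. Then
$$
\sum_aq(a)\hat y_b(a)=y_b(a_{b0})-\eta S_b,\qquad \sum_aq(a)\hat y_b(a)^2\le S_b .
$$
The exponential weights inequality for nonnegative losses yields
$$
\sum_{b\le n}\{y_b(a_{b0})-\hat y_b(\pi(X_{b0}))\}\le\frac{\log|\Pi|}\eta+\frac{3\eta}2\sum_{b\le n}S_b .
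$$

Since $z/(1+z)\le\log(1+z)$, we have $e^{\eta\hat y_b(a)}\le1+\eta y_b(a)/q(a)$ for the chosen action. For the other actions, $\hat y_b(a)=0$. Averaging over the choice of action therefore gives
$$
Ee^{\eta\hat y_b(a)}\le e^{\eta y_b(a)},\qquad Ee^{\eta S_b}\le e^{\eta K}.
$$
Apply the maximal inequality to the corresponding nonnegative supermartingales. With probability at least $1-2e^{-L}$, for all $n$ and $\pi$,
$$
\sum_{b\le n}\{y_b(a_{b0})-y_b(\pi(X_{b0}))\}\le\frac{2\log|\Pi|+L}\eta+\frac32(\eta KN+L)\le C\rho_D\sqrt L .
$$
The last step uses $L\le N$.

Given the earlier blocks, the $b$th summand has mean
$$
\tfrac15\langle\pi-q_b,\bar f_b-2g_b\rangle=\tfrac15\langle\pi-q_b,\bar f_b+s_b\rangle .
$$
By the Fact, the sum of these means is also at most $C\rho_D\sqrt L$. Finally,
$$
\langle q_b,s_b\rangle=2K/\gamma-2\langle q_b-p_b,g_b\rangle,
$$
and (A.1) bounds the sum of these terms by $C\rho_D\sqrt L$. This proves (A.2). ∎

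The next lemma concerns one role, whose subscript we omit.

**Lemma 3.** *Fix $n\ge2$, levels $D\le D'$, positive policies $p_1,\dots,p_n$ and $[0,1]$-valued functions $\phi_1,\dots,\phi_n$. Let $(X_b,a_b,Y_b)$ be independent, where $X_b\sim\nu$, $a_b\sim p_b(\cdot\mid X_b)$, and $Y_b\in[0,1]$ has conditional mean $\phi_b(X_b,a_b)$. Put*
$$
F=\frac1n\sum_b\phi_b,\qquad Q(h)=[F-h]^\top(I-B)[F-h],\qquad\Delta=\|(I-P)[F]\|^2 .
$$
*With probability at least $31/32$, for all $h\in V_D$,*
$$
\tfrac12Q(h)-\tfrac32\Delta-1120\sqrt{DD'}\le U(h)\le\tfrac32Q(h)+1120\sqrt{DD'} . \tag{A.3}
$$

*Proof.* Write $G=P-B$. We have
$$
0\preceq B\preceq I,\qquad\operatorname{tr}B=\operatorname{tr}P\le D',\qquad\|G\|_F^2\le D' .
$$
Also, $wv\le1$ and $\sum_aw(x,a)\le1/\kappa$.

Generate the contexts by drawing $x_1,\dots,x_n$ independently from $\nu$ and assigning $x_k$ to time $\sigma(k)$, where $\sigma$ is a uniform permutation. Condition on $x_1,\dots,x_n$, and index the coordinates by $k$ instead of by time. This leaves $U$ unchanged and makes $P$, $B$ and $[F]$ nonrandom.

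Decompose $Z=[F]+\zeta+\xi$, where
$$
\zeta_{k,a}=\sqrt{w(x_k,a)}\,(\phi_{\sigma(k)}-F)(x_k,a).
$$
Given $\sigma$, the blocks $\xi_k$ are independent and centered. The covariance of $\xi_k$ is dominated by the diagonal matrix with entries
$$
c_{k,a}=w(x_k,a)/p_{\sigma(k)}(a\mid x_k).
$$
Averaging over $\sigma$ gives $Ec_{k,a}\le1$ and, for $k\ne k'$, $E(c_{k,a}c_{k',a'})\le n/(n-1)\le2$. The diagonal blocks of $G$ vanish, so
$$
E\xi\xi^\top\preceq I,\qquad E(\xi^\top G\xi)^2\le4\|G\|_F^2\le4D' . \tag{A.4}
$$

For a fixed vector $z$, we can write $z^\top\zeta=\sum_km_{k,\sigma(k)}$. The array $m$ has zero row sums and satisfies $m_{k,b}^2\le\|z_k\|^2/\kappa$. Expanding the square, as in [12], gives
$$
E(z^\top\zeta)^2=\frac{\sum_{k,b}m_{k,b}^2}{n-1}-\frac{\sum_b(\sum_km_{k,b})^2}{n(n-1)}\le\frac{2\|z\|^2}\kappa . \tag{A.5}
$$
Consequently,
$$
E|\zeta^\top G\zeta|\le E\,\zeta^\top(P+B)\zeta\le4D'/\kappa=4\sqrt{DD'} . \tag{A.6}
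$$

Now suppose $z_k=0$. A permutation conditioned on $\sigma(k)=b$ is obtained from a uniform one by exchanging its values at $k$ and $\sigma^{-1}(b)$. The exchange changes $z^\top\zeta$ by at most $\|z\|/\sqrt\kappa$. By (A.5),
$$
E[(z^\top\zeta)^2\mid\sigma(k)]\le(1+\sqrt2)^2\|z\|^2/\kappa\le6\|z\|^2 .
$$
Take for $z$ the row $(k,a)$ of $G$. Since $c_{k,a}$ depends only on $\sigma(k)$,
$$
E(\zeta^\top G\xi)^2\le\sum_{k,a}E\{c_{k,a}(G\zeta)_{k,a}^2\}\le6D' . \tag{A.7}
$$

Put $e=\zeta+\xi$ and $u=[F-h]$. Because $h\in V_{D'}$ and $G=(I-B)-(I-P)$,
$$
u^\top Gu=Q(h)-\Delta,\qquad\|Gu\|^2\le2\{Q(h)+\Delta\}.
$$
As $h$ ranges over $V_D$, the vector $Gu$ stays in a fixed subspace of dimension at most $D+1$. Let $P_0$ be the projection onto it. The vectors $\zeta$ and $\xi$ are uncorrelated, so (A.4) and (A.5) give $E\|P_0e\|^2\le6D$.

Using $2|u^\top Ge|\le\|Gu\|^2/4+4\|P_0e\|^2$, we obtain
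$$
|U(h)-Q(h)+\Delta|\le\tfrac12\{Q(h)+\Delta\}+4\|P_0e\|^2+|e^\top Ge| .
$$
The last two terms do not involve $h$. By (A.4), (A.6) and (A.7), their sum has mean at most
$$
24D+4\sqrt{DD'}+2\sqrt{D'}+2\sqrt{6D'}\le35\sqrt{DD'} .
$$
Markov's inequality completes the proof. ∎

**Proof of Theorem 1.** If $N<\max(K,L)$, then $T\le2KL^2$ and the theorem follows from $R_T\le T$. Assume otherwise.

Let $D_*$ be the smallest number in $\{1,2,4,\dots\}$ with $N\varepsilon_{D_*}^2\le D_*$, and put $\rho_*=\sqrt{KND_*}$. Since $\varepsilon_d$ is nonincreasing, $D_*\le2\max(d,N\varepsilon_d^2)$ for every $d$. As $N\le T/L$, it suffices to prove
$$
R_T\le CL^2\rho_* . \tag{A.8}
$$
Note that $T\le4NL$. Thus (A.8) is trivial if $D_*>N/K$, and we may assume that $D_*$ is a level.

Fix a comparison policy $\pi^*$. Let $h_t\in\mathcal F_{D_*}$ attain the $t$th minimum in the definition of $\varepsilon_{D_*}$, and let $\alpha_t$ be that minimum. Then
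$$
\sum_t\alpha_t=T\varepsilon_{D_*}^2\le4LD_* . \tag{A.9}
$$

*Step 1: a good event.* Consider a stage of level $D\le D_*$. Let $\mathcal G$ be generated by the history before the stage, all role assignments in its continuation, and all its data in role 0. The policies $p_b$ are $\mathcal G$-measurable. By (C1) and (C2), given $\mathcal G$, the observations in roles $1,\dots,L$ are independent. Each role $j$ satisfies the assumptions of Lemma 3 with $\phi_b=f_{\tau(b,j)}$.

Fix $n\ge2$ and a level $D'\ge D_*$. For role $j$, put
$$
F_j=\frac1n\sum_{b\le n}f_{\tau(b,j)},\qquad\bar h_j=\frac1n\sum_{b\le n}h_{\tau(b,j)}\in\mathcal F_{D_*},\qquad A_j=\sum_{b\le n}\alpha_{\tau(b,j)} .
$$
Jensen's inequality and $\sum_aw\le1/\kappa$ give $E(\|[F_j-\bar h_j]\|^2\mid\mathcal G)\le A_j/\kappa$. Hence, with conditional probability at least $15/16$, role $j$ satisfies both (A.3) and $\|[F_j-\bar h_j]\|^2\le32A_j/\kappa$.

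By Hoeffding's inequality, fewer than $L/4$ roles fail, except with probability $e^{-2L(3/16)^2}\le e^{-L/15}$. By (A.9), at most $L/8$ roles have $A_j>32D_*$. Also, $D_*/\kappa\le\sqrt{DD'}$. So more than half of the roles are *good*, meaning that they satisfy (A.3) and
$$
\|[F_j-\bar h_j]\|^2\le1024\sqrt{DD'} . \tag{A.10}
$$

We need two further bounds. First, the Fact gives, for all $n$,
$$
\Big|W_n-\sum_{b\le n}\langle q_b-p_b,\bar f_b\rangle\Big|\le C\rho_D\sqrt L . \tag{A.11}
$$
Second, for $\pi\in\Pi$ define
$$
\Psi_{j,\pi}(x)=F_j(x,\pi^*(x))-F_j(x,\pi(x))-2v(x,\pi(x))/\gamma\in[-7,1].
$$
Then, for all $n$, $j$ and $\pi$,
$$
\sum_{b\le n}\{\langle\pi^*,\bar f_b\rangle-\langle\pi,\bar f_b+s_b\rangle\}\le\sum_{b\le n}\Psi_{j,\pi}(X_{bj})+C\rho_D\sqrt L . \tag{A.12}
$$
To see this, apply the Fact to the random role assignments to replace $\bar f_b$ by $f_{\tau(b,j)}$. The left side becomes $n\int\Psi_{j,\pi}\,d\nu$. Then apply the Fact conditionally on $\mathcal G$ to the i.i.d. contexts $X_{bj}$.

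There are at most $L$ stages and at most $T^2$ pairs $(n,D')$. The conclusions of this step and of Lemma 2 therefore hold for all stages of level at most $D_*$, except with probability
$$
L\,(Ce^{-L/2}+T^2e^{-L/15})\le C/T .
$$
We work on the event that they hold. None of the constants so far depends on the cutoff $c$.

*Step 2: the level never passes $D_*$.* Let $D=D_*$. For a good role, $Q(\bar h_j)\le\|[F_j-\bar h_j]\|^2$. Thus (A.3) and (A.10) give
$$
U_{D',j}\le U(\bar h_j)\le2656\sqrt{DD'} .
$$
The median obeys the same bound.

Next, replace each $\bar f_b$ by the block average of the $h_t$, which lies in $\mathcal F_{D_*}$. By (A.1) and the Cauchy–Schwarz inequality,
$$
\sum_{b\le n}\langle q_b-p_b,\bar f_b\rangle\le C\rho_*\sqrt L+\frac2{L+1}\sum_t\sqrt{\alpha_t}\le C\rho_*\sqrt L+4N\varepsilon_{D_*} .
$$
Since $N\varepsilon_{D_*}\le\rho_*$, (A.11) gives $W_n\le C\rho_*\sqrt L$. Hence $I_n$ is bounded by an absolute constant throughout this stage. We take $c$ to be that constant.

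*Step 3: a small index implies small regret.* Let $D\le D_*$, $n\ge2$ and $I_n\le c$. Take $D'=D_*$. More than half of the roles have $U_{D_*,j}\le c\sqrt{DD_*}$, so one of them is good. Fix such a role $j$ and a minimizer $h\in\mathcal F_D$ of its statistic $U$.

Since $\bar h_j\in V_{D_*}$, (A.10) gives $\Delta\le1024\sqrt{DD_*}$. The lower bound in (A.3) then yields
$$
Q(h)\le C\sqrt{DD_*} . \tag{A.13}
$$

Put $\mathcal E(x)=\sum_aw(x,a)(F_j-h)^2(x,a)$. For every action $a$,
$$
|F_j-h|(x,a)\le\sqrt{\frac{\mathcal E(x)}{w(x,a)}}\le\frac{\gamma\,\mathcal E(x)}4+\frac{v(x,a)}\gamma+\frac{K\kappa}\gamma . \tag{A.14}
$$

Let $\bar g=n^{-1}\sum_{b\le n}g_b$. The functions $h+v/\gamma$ and $h-\bar g$ differ by a function of $x$ alone. Moreover, $(h-\bar g)/2\in\mathcal F_D$. Its nearest point in $\mathcal N$ therefore gives a policy $\pi\in\Pi$ that maximizes $h+v/\gamma$ to within $4/(KT)\le2/T$ at every $x$.

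Apply (A.14) at $\pi^*(x)$, then use this near maximality, and then apply (A.14) at $\pi(x)$. The result is
$$
\Psi_{j,\pi}(x)\le\frac{\gamma\,\mathcal E(x)}2+\frac{2K\kappa}\gamma+\frac2T . \tag{A.15}
$$

Let $\theta_b\in[0,1]$ be the operator norm of the $b$th diagonal block of $P$. Then
$$
\sum_b\theta_b\le D_*,\qquad\sum_b(1-\theta_b)\,\mathcal E(X_{bj})\le Q(h).
$$
At $x=X_{bj}$, combine (A.15) and the bound $\Psi_{j,\pi}\le1$ with weights $1-\theta_b$ and $\theta_b$. Summing over $b$ gives
$$
\sum_{b\le n}\Psi_{j,\pi}(X_{bj})\le\frac{\gamma Q(h)}2+\frac{2NK\kappa}\gamma+2+D_*\le C\rho_* .
$$
The last step uses (A.13), the identities $\gamma\sqrt{DD_*}=NK\kappa/\gamma=\rho_*$, and $D_*\le\rho_*$.

Adding (A.2) and (A.12) for this $\pi$, we get
$$
\sum_{b\le n}\langle\pi^*-q_b,\bar f_b\rangle\le C(\rho_*+\rho_D\sqrt L). \tag{A.16}
$$
Since $W_n\le c\rho_D\sqrt L$, (A.11) shows that (A.16) also holds with $p_b$ in place of $q_b$.

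*Step 4: summing over the stages.* Given the earlier blocks, the expected regret to $\pi^*$ in block $b$ is
$$
\langle\pi^*-q_b,\bar f_b\rangle+L\langle\pi^*-p_b,\bar f_b\rangle\le L+1 .
$$
By Step 2, every stage has level at most $D_*$. In a stage with at least three blocks, the index is at most $c$ after the next-to-last block, so Step 3 applies up to that block. The last block, or an entire shorter stage, contributes at most $2(L+1)$.

On the good event, the sum of the displayed quantities over all blocks is therefore at most
$$
CL\sum_{D=1,2,4,\dots,D_*}(\rho_*+\rho_D\sqrt L)\le CL^2\rho_* .
$$
Off that event, the sum is at most $T$, which contributes at most $C$ to the expectation. The leftover rounds contribute at most $L$. Since $\pi^*$ was arbitrary, (A.8) follows. ∎

**Proof of the corollaries.** In Corollary 1, $\varepsilon_d=0$.

For Corollary 2 we use Jackson's theorem [23]: a function on $[0,1]^r$ with Hölder norm of order $\beta$ at most $M$ is uniformly within $\delta=C(r,\beta)Mk^{-\beta}$ of a polynomial of degree less than $k$ in each variable. Dividing the approximation by $1+\delta$ makes it bounded by one and at most doubles the error. Thus $\varepsilon_{Kk^r}\le2\delta$. Apply Theorem 1 with $k=\lceil T^{1/(2\beta+r)}\rceil$. ∎

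**Proof of Theorem 2.** Put $\delta=\min\{1/8,\,m/(80R)\}$ and $u=1/2-\delta/4$. In the *null problem*, actions 1 and 2 always have means $1/2$ and $u$. By assumption, the expected number of plays of action 2 in this problem is at most $4R/\delta$.

Now draw independent uniform signs $\omega_1,\dots,\omega_m$ and define recursively
$$
f_t(x,1)=\tfrac12,\qquad f_t(x,2)=u+\delta(\omega_x-M_{t-1,x}).
$$
Here $M_{t-1,x}$ is the posterior mean of $\omega_x$ given the observations from the first $t-1$ rounds. It is a fixed function of those observations. For each value of $\omega$, this is therefore a reactive choice of $[0,1]$-valued functions in $V_{m+1}$.

Averaged over $\omega$, the reward of action 2 is Bernoulli with mean $u$, given the past and the current context. The observations thus have exactly the same law as in the null problem. In particular, the learner earns at most $1/2$ per round in expectation, and plays action 2 at most $4R/\delta$ times in expectation.

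The likelihood factorizes over the coordinates of $\omega$. Hence the martingale $M_{t,x}$ moves only when $X_t=x$ and $a_t=2$. By Bayes' rule, its increment is then
$$
\frac{\delta(1-M_{t-1,x}^2)\,\{Y_t(2)-u\}}{u(1-u)} .
$$
The conditional variance of this increment is at most $\delta^2/\{u(1-u)\}\le5\delta^2$. So, for every $t$,
$$
\sum_xEM_{t,x}^2\le5\delta^2\cdot\frac{4R}\delta\le\frac m4 .
$$

Let $\pi_\omega$ choose action 2 exactly when $\omega_x=1$. The posterior probability of $\omega_x=1$ is $(1+M_{t-1,x})/2$. The expected reward of $\pi_\omega$ in round $t$ therefore exceeds $1/2$ by
$$
\frac\delta{2m}\sum_xE(1-M_{t-1,x}^2)-\frac\delta8\ge\frac\delta4 .
$$
The regret averaged over $\omega$ is at least $T\delta/4$, so some value of $\omega$ gives the stated bound. ∎
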